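# A short proof that the arctic boundary of the Aztec diamond converges to the Airy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Johansson's theorem that the boundary of the north polar region of a uniformly tiled Aztec diamond converges to the Airy process. The joint distribution function of the boundary is the determinant of a Schur complement in a finite matrix of path counts. It is expressed through the constant terms of one family of rational functions. One limit lemma, proved by dominated convergence on a circle, gives the Airy limit, the Gaussian limit and all the tail bounds.

## 1. Introduction

### The theorem

The Aztec diamond of order $n$ is the union of the unit lattice squares contained in $\{|x|+|y|\le n+1\}$. Colour it as a checkerboard, with the leftmost square of each row in the top half white. Choose a domino tiling uniformly at random.

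In each domino, join the midpoint of the left side of the black square to the midpoint of the right side of the white square. In a north-going domino these points coincide and nothing is drawn. The segments form $n$ disjoint paths. The top path is the graph of a 1-Lipschitz function $X_n:[-n,n]\to\mathbb R$, the *boundary process of the north polar region*.

The Airy process $\mathcal A$ of Prähofer and Spohn [PS] is defined, for $\tau_1<\dots<\tau_m$, by
$$
\mathbb P\big(\mathcal A(\tau_j)\le \xi_j\text{ for all }j\big)=\det(I-K_{\rm Ai})_{\bigcup_j\{\tau_j\}\times(\xi_j,\infty)},
$$
where
$$
K_{\rm Ai}(\tau,\xi;\tau',\xi')=\Big(\int_0^\infty-\;\mathbf 1_{\tau<\tau'}\int_{-\infty}^{\infty}\Big)e^{-\lambda(\tau-\tau')}\operatorname{Ai}(\xi+\lambda)\operatorname{Ai}(\xi'+\lambda)\,d\lambda . \tag{1}
$$
The determinant is given by the Fredholm series
$$
\det(I-K)_\Omega=\sum_{N\ge0}\frac{(-1)^N}{N!}\int_{\Omega^N}\det\big[K(u_p,u_q)\big]_{p,q=1}^N\,du . \tag{2}
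$$
It is unchanged by *conjugation*, that is, by multiplying $K(u,u')$ by $g(u')/g(u)$ for a nonvanishing function $g$.

Throughout we put
$$
c=2^{-5/6}n^{1/3},\qquad\text{so that}\qquad n=4\sqrt2\,c^3,\qquad 2^{-1/6}n^{2/3}=2\sqrt2\,c^2 .
$$

**Theorem 1** (Johansson [J2, Theorem 1.1]). *As $n\to\infty$, in the sense of finite-dimensional distributions,*
$$
H_n(\tau):=\frac{X_n(2^{-1/6}n^{2/3}\tau)-n/\sqrt2}{2^{-5/6}n^{1/3}}\;\longrightarrow\;\mathcal A(\tau)-\tau^2 .
$$

### Previous work

Johansson's proof builds a determinantal point process, writes its kernel as a double contour integral, and applies saddle point analysis. The kernel can also be obtained from Schur processes [OR, J3], from the inverse Kasteleyn matrix [CJY], or from block Toeplitz minors [BD]. These routes change the derivation of the double integral, which must then still be analysed.

Stronger forms of convergence are known. Ferrari and Vető [FV] start from Johansson's kernel and obtain the limiting probability that the boundary stays below a curve. Dauvergne, Nica and Virág [DNV] prove locally uniform convergence of closely related models to the Airy line ensemble, again from a double integral.

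Another route to Airy limits uses the characterization theorem of Aggarwal and Huang [AH], as in Liao's work on alternating sign matrices [Lia]. Besides that deep theorem, it needs one-point asymptotics, tightness and a Gibbs property.

### What is new

The contribution is the proof. The double-integral argument is the simplest earlier proof I know, and the table shows what replaces each of its steps.

| In [J2] | Here |
|---|---|
| Extended paths, a second graph, and a general theorem on multi-time determinantal processes | Forbidden vertices are treated as paths of length zero |
| A limit of infinitely many paths, Wiener–Hopf inversion, and a limit in the domino weight | Triangularization of one finite matrix |
| Saddle point expansion of a double integral | The exact identity (11) |
| Estimates on two contours, each split into regions | The inequality $1+x\le e^x$ on a whole circle |
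| A separate analysis of the Gaussian term | The case $k=0$ of the same lemma |
| Removal of a random time change | An exact formula for $X_n$ at deterministic times |

Several ingredients are known. The path encoding is classical [LRS]. The matrix factorization in Step 4 below is due to Zare; see [CK, §3] and [DL]. Schur complements were used by Borodin and Rains [BR] to prove the Eynard–Mehta theorem. The kernel in Proposition 2 is a form of Johansson's extended Krawtchouk kernel, and sums of products of single integrals appear in [PS, FV]. Identity (10) is in [O, J1]. The bound (12) adapts the usual bound on the characteristic function of a Bernoulli sum. Whatever we need from these sources is proved below.

Apart from textbook linear algebra and analysis, we quote only two facts.

* **The Lindström–Gessel–Viennot (LGV) lemma** [Lin, GV]. In a finite acyclic directed graph, let $G(u,u')$ count the paths from $u$ to $u'$, with length zero allowed. Then $\det[G(u_i,u'_j)]=\sum_\pi\operatorname{sgn}(\pi)N_\pi$, where $N_\pi$ counts the families of vertex-disjoint paths $u_i\to u'_{\pi(i)}$.
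* **Airy's integral** [H, §7.6]. For any $\eta>0$, $\operatorname{Ai}(\xi)=\frac1{2\pi}\int_{\mathbb R}e^{\zeta^3/3-\xi\zeta}\,d\theta$, where $\zeta=\eta+\mathrm i\theta$.

## 2. An exact formula

Put
$$
\rho=\sqrt2-1,\qquad \mu=1+\frac1{\sqrt2}=\frac1{\sqrt2\,\rho},\qquad w=w(z)=\frac{1+z}{1-z}.
$$
Write $[z^j]$ for the coefficient of $z^j$ in a Laurent expansion on $0<|z|<1$. For integers $k,a,b$ define
$$
F_{k,a,b}(z)=\Big(\frac z\rho\Big)^{a}(\rho w)^{b}\Big(\frac{1-z}{\sqrt2\,z}\Big)^{k}. \tag{3}
$$
Each of the three brackets equals $1$ at $z=\rho$. The constant term of $F_{k,a,b}$ is
$$
Q_k(a,b)=2^{-k/2}\rho^{\,b-a}P_k(a,b),\qquad\text{where}\quad P_k(a,b)=[z^{k-a}]\,w^b(1-z)^k . \tag{4}
$$
It vanishes when $k<a$.

**Proposition 2.** *Let $1\le b_1<\dots<b_m\le n$ and $1\le a_j\le n$ be integers, and let*
$$
S=\{(a,b_j):\ 1\le j\le m,\ a_j\le a\le n\}\subset\mathbb Z^2 .
$$
*Then*
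$$
\mathbb P\big(X_n(b_j-a_j)<a_j+b_j-n-\tfrac12\text{ for all }j\big)=\det(I-K)_S, \tag{5}
$$
*where*
$$
K(a,b;a',b')=\mu\sum_{l\ge0}Q_{n-1-l}(b-1,a)\,Q_{n-l}(a',b')-\mathbf 1_{b<b'}\,Q_0(a'-a,b'-b). \tag{6}
$$

*Proof.* **Step 1: tilings are path families.** Draw the vertex $(a,b)\in\{0,\dots,n\}^2$ at the point $(b-a,\ a+b-n-\frac12)$ of the plane. Allow the steps $(-1,0)$, $(0,1)$, $(-1,1)$ in the coordinates $(a,b)$. This gives a planar acyclic directed graph. Put $A_i=(i,0)$ and $B_i=(0,i)$ for $0\le i\le n$.

The left midpoints of the black squares are exactly the vertices with $a\ge1$. The right midpoints of the white squares are exactly those with $b\ge1$. A tiling is therefore a bijection $\{a\ge1\}\to\{b\ge1\}$ that fixes each vertex or moves it by one step.

Following the moves gives vertex-disjoint paths from $\{A_i\}$ to $\{B_i\}$, where we include the path of length zero at $A_0=B_0$. Conversely, such a family gives a tiling, in which the unvisited vertices are fixed. By planarity, $A_i$ is always joined to $B_i$. The path from $A_n$ to $B_n$ is the graph of $X_n$.

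**Step 2: the event in (5) says that all paths avoid $S$.** Let $(a^*,b_j)$ be the first vertex of the top path on the line $b=b_j$. All other visits to this line, by any path, have smaller $a$. So the paths avoid the $j$th row of $S$ if and only if $a^*<a_j$.

At abscissa $t$, the $b$-coordinate of the top path is $\frac12(t+X_n(t)+n+\frac12)$. This is nondecreasing in $t$ and first equals $b_j$ at $t=b_j-a^*$. Hence $a^*<a_j$ if and only if it is less than $b_j$ at $t=b_j-a_j$. That is the $j$th inequality in (5).

**Step 3: a Schur complement.** Let $G$ count paths, and let $M=G_{AB}=[G(A_i,B_j)]_{i,j=0}^n$. By LGV there are $\det M$ tilings.

Now make every vertex of $S$ both an extra source and an extra sink. In a disjoint family, the path that starts at such a vertex must also be the path that ends there, so it has length zero. Its only effect is to keep the other paths off that vertex. By LGV again, the probability in (5) is
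$$
\frac1{\det M}\det\begin{pmatrix}M&G_{AS}\\ G_{SB}&G_{SS}\end{pmatrix}=\det D,\qquad D=G_{SS}-G_{SB}M^{-1}G_{AS}.
$$

**Step 4: inverting $M$.** Let $z$ mark a unit decrease of $a$. A run of steps $(-1,0)$ has generating function $1/(1-z)$, and a step that raises $b$ has generating function $1+z$. Hence
$$
G(a,b;a',b')=\mathbf 1_{b\le b'}\,[z^{a-a'}]\frac{w^{b'-b}}{1-z}.
$$
Let $L$ be the lower unitriangular matrix with $L_{ki}=[z^{k-i}](1-z)^k$ for $0\le k,i\le n$. Multiplying generating functions gives
$$
f_k(a,b):=\sum_iL_{ki}\,G\big(A_i,(a,b)\big)=[z^{k-a}]\,(1+z)^b(1-z)^{k-b-1}. \tag{7}
$$
Exchanging $a$ and $b$ and reversing all steps preserves the graph. So $M$ is symmetric, and $\sum_jL_{kj}\,G\big((a,b),B_j\big)=f_k(b,a)$.

By (7), $(LM)_{kj}=[z^k](1+z)^j(1-z)^{k-j-1}$. For $j<k$ this is $0$, since the polynomial has degree $k-1$. For $j=k$ it is $2^k$. Thus $LML^{\mathsf T}$ is upper triangular with diagonal entries $2^k$. It is also symmetric, hence diagonal. Therefore $M^{-1}=L^{\mathsf T}\operatorname{diag}(2^{-k})L$, and
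$$
D(a,b;a',b')=[z^{-a'}]\frac{R(z)}{1-z},\qquad
R(z)=\mathbf 1_{b\le b'}\,z^{-a}w^{b'-b}-\sum_{k=0}^n2^{-k}f_k(b,a)\,z^{-k}w^{b'}(1-z)^k .
$$

**Step 5: a column operation.** The function $R$ does not depend on $a'$, and its pole at $0$ has order at most $n$. So $D(a,b;a',b')=\sum_{d=a'}^n[z^{-d}]R$.

From each column $(a',b')$ with $a'<n$, subtract the original column $(a'+1,b')$. This preserves the determinant. Since $f_k(b,a)=P_{k-1}(b-1,a)$, the new entries are
$$
[z^{-a'}]R=\mathbf 1_{b\le b'}\,P_0(a'-a,b'-b)-\sum_{k=0}^n2^{-k}P_{k-1}(b-1,a)\,P_k(a',b').
$$
When $b=b'$, the first term is $\mathbf 1_{a=a'}$. Conjugate by $\rho^{(b'-a')-(b-a)}$, use (4) and $\mu=1/(\sqrt2\rho)$, and put $k=n-l$. The result is $I-K$, because the terms of (6) with $l>n$ vanish. ∎

## 3. One limit lemma

For $\kappa\in\{0,1\}$ and real $\tau,\xi,\eta$ with $\kappa\eta+\tau>0$, define
$$
J_\kappa(\tau,\xi)=\frac1{2\pi}\int_{\mathbb R}e^{\kappa\zeta^3/3+\tau\zeta^2-\xi\zeta}\,d\theta,\qquad\zeta=\eta+\mathrm i\theta . \tag{8}
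$$
The modulus of the integrand is a constant times $e^{-(\kappa\eta+\tau)\theta^2}$. The Gaussian integral, and Airy's integral in the variable $\zeta+\tau$, give
$$
J_0(\tau,\xi)=\frac{e^{-\xi^2/(4\tau)}}{\sqrt{4\pi\tau}},\qquad J_1(\tau,\xi)=e^{2\tau^3/3+\tau\xi}\operatorname{Ai}(\xi+\tau^2). \tag{9}
$$
In particular, (8) does not depend on $\eta$. For $\tau<\tau'$ we have
$$
\int_{\mathbb R}J_1(-\tau,\xi+\lambda)\,J_1(\tau',\xi'+\lambda)\,d\lambda=J_0(\tau'-\tau,\xi'-\xi). \tag{10}
$$
To see this, choose $\eta\in(-\tau',-\tau)$. Represent the second factor by (8) with the variable $\zeta$, and the first with the variable $-\zeta$. The factors $e^{\pm\eta\lambda}$ cancel. Parseval's formula then gives $\frac1{2\pi}\int e^{(\tau'-\tau)\zeta^2-(\xi'-\xi)\zeta}\,d\theta$, since the cubic terms cancel too.

**Lemma 3.** *Let $k,a,b$ be integers depending on $n$. Suppose that either $k/n\to1$ (put $\kappa=1$) or $k=0$ (put $\kappa=0$), and that*
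$$
\frac{b-a}{2\sqrt2\,c^2}\to\tau,\qquad\frac{a+b-\mu k}{c}\to\xi .
$$
*Let $\eta\ge0$ satisfy $\kappa\eta+\tau>0$. Then:*

1. *$c\,Q_k(a,b)\to J_\kappa(\tau,\xi)$.*
2. *There is a constant $C$ such that, for all large $n$, all $\alpha\in\mathbb Z$ and all integers $\beta,l\ge0$,*
$$
|c\,Q_{k-l}(a+\alpha,b+\beta)|\le C\,e^{-\eta(\alpha+l)/c}.
$$

*Proof.* Write $F=F_{k,a,b}$ and $r=\rho e^{-\eta/c}$. The constant term of $F$ is its mean over the circle $|z|=r$, so
$$
c\,Q_k(a,b)=\frac1{2\pi}\int_{-\pi c}^{\pi c}F(\rho e^{-\zeta/c})\,d\theta,\qquad\zeta=\eta+\mathrm i\theta .
$$

**Pointwise limit.** Put $z=\rho e^{-s}$ and $p=\frac12(z^{-1}-z)=\cosh s+\sqrt2\sinh s$. From (3),
$$
2p\,\frac{d}{ds}\log F=-2ap-2b+k(1+z^{-1}).
$$
Since $z^{-1}=(1+\sqrt2)e^s$, we have $1+z^{-1}=\mu(p+1)+(\cosh s-1)/\sqrt2$. This gives the exact identity
$$
2p\,\frac{d}{ds}\log F=k\,\frac{\cosh s-1}{\sqrt2}+(b-a)(p-1)-(a+b-\mu k)(p+1). \tag{11}
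$$
Let $E_n(\zeta)=\log F(\rho e^{-\zeta/c})$, with $E_n(0)=0$. On any fixed disc about $0$, it is analytic for large $n$. Put $s=\zeta/c$ in (11) and use $n=4\sqrt2c^3$. We obtain
$$
E_n'(\zeta)\to\kappa\zeta^2+2\tau\zeta-\xi\qquad\text{locally uniformly on }\mathbb C .
$$
Integrating shows that $F(\rho e^{-\zeta/c})$ tends to the integrand of (8). Differentiating shows that $E_n''(\eta)\to2(\kappa\eta+\tau)$.

**Domination.** For $z=re^{-\mathrm i\varphi}$,
$$
\frac{|1\pm z|^2}{(1\pm r)^2}=1\mp\frac{2r(1-\cos\varphi)}{(1\pm r)^2}\le\exp\Big(\mp\frac{2r(1-\cos\varphi)}{(1\pm r)^2}\Big).
$$
On this circle $|F|$ is a constant times $|1+z|^b\,|1-z|^{k-b}$, and $|1-z|\ge1-r$. So, provided $b\ge0$,
$$
|F(z)|\le F(r)\,e^{-\sigma(1-\cos\varphi)},\qquad\sigma=\frac{b\,r}{(1+r)^2}-\frac{\max(k-b,0)\,r}{(1-r)^2}. \tag{12}
$$
In both cases $b\ge0$ for large $n$, and $\sigma/c^2$ has a positive limit:

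* If $\kappa=1$, then $b/k\to\mu/2\in(0,1)$. So eventually $0\le b\le k$, and then $\sigma=(r\frac d{dr})^2\log F(r)=c^2E_n''(\eta)$.
* If $\kappa=0$, then $b/c^2\to\sqrt2\,\tau>0$. So eventually $\sigma=br/(1+r)^2$.

Also $F(r)=e^{E_n(\eta)}$ is bounded, and $1-\cos\varphi\ge\varphi^2/5$ on $[-\pi,\pi]$. Hence there are $C,\delta>0$ such that, for large $n$,
$$
|F(\rho e^{-\zeta/c})|\le Ce^{-\delta\theta^2}\qquad\text{for all }|\theta|\le\pi c . \tag{13}
$$
Dominated convergence proves part 1.

**Shifts.** Replacing $(k,a,b)$ by $(k-l,a+\alpha,b+\beta)$ multiplies $F$ by $(z/\rho)^\alpha(\rho w)^\beta\big(\sqrt2z/(1-z)\big)^l$. On $|z|=r\le\rho$ we have
$$
|z/\rho|=e^{-\eta/c},\qquad|\rho w|\le\rho\,\frac{1+\rho}{1-\rho}=1,\qquad\Big|\frac{\sqrt2\,z}{1-z}\Big|\le\frac{\sqrt2\,r}{1-\rho}=e^{-\eta/c}.
$$
Together with (13), this proves part 2. ∎

## 4. Proof of Theorem 1

Fix $\tau_1<\dots<\tau_m$ and $\boldsymbol\xi=(\xi_1,\dots,\xi_m)\in\mathbb R^m$. Choose integers $a_j,b_j$ with
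$$
b_j-a_j=2\sqrt2\,c^2\tau_j+O(1),\qquad a_j+b_j=\mu n+c\,\xi_j+O(1). \tag{14}
$$
Then $a_j/n$ and $b_j/n$ tend to $\mu/2\in(0,1)$, and $b_1<\dots<b_m$ for large $n$. So Proposition 2 applies. Let $\Phi_n(\boldsymbol\xi)$ be the probability in (5). We first show that
$$
\Phi_n(\boldsymbol\xi)\to\Phi(\boldsymbol\xi):=\mathbb P\big(\mathcal A(\tau_j)-\tau_j^2\le\xi_j\text{ for all }j\big). \tag{15}
$$

**Rescaling.** On $\Omega=\{1,\dots,m\}\times(0,\infty)$ define
$$
K_n(i,x;j,y)=c\,K\big(a_i+\lfloor cx\rfloor,b_i;\ a_j+\lfloor cy\rfloor,b_j\big)
$$
if both vertices lie in $S$, and $K_n=0$ otherwise. Each vertex of $S$ corresponds to an interval of length $1/c$. Expanding (5) in principal minors therefore gives $\Phi_n(\boldsymbol\xi)=\det(I-K_n)_\Omega$.

Write the sum in (6) as an integral by setting $l=\lfloor c\lambda/\mu\rfloor$. When both vertices lie in $S$, which for fixed $x,y$ holds for all large $n$, we get
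$$
K_n(i,x;j,y)=\int_0^\infty U_nV_n\,d\lambda-\mathbf 1_{i<j}\,W_n .
$$
The three functions, and their pointwise limits from Lemma 3(1), are
$$
\begin{aligned}
U_n&=c\,Q_{n-1-l}(b_i-1,\ a_i+\lfloor cx\rfloor)&&\to\ J_1(-\tau_i,\ \xi_i+x+\lambda),\\
V_n&=c\,Q_{n-l}(a_j+\lfloor cy\rfloor,\ b_j)&&\to\ J_1(\tau_j,\ \xi_j+y+\lambda),\\
W_n&=c\,Q_0(a_j-a_i+\lfloor cy\rfloor-\lfloor cx\rfloor,\ b_j-b_i)&&\to\ J_0(\tau_j-\tau_i,\ \xi_j+y-\xi_i-x)\quad(i<j).
\end{aligned}
$$

Next apply Lemma 3(2) to the three triples $(k,a,b)$ obtained by setting $x=y=\lambda=0$. Take $\eta=m+\max_j|\tau_j|$ for $U_n$ and $V_n$, and $\eta=m-i$ for $W_n$. For large $n$, uniformly in $x,y,\lambda\ge0$,
$$
|U_n|\le C,\qquad|V_n|\le Ce^{-m(y+\lambda/\mu)},\qquad|W_n|\le Ce^{-(m-i)(y-x)}\quad(i<j). \tag{16}
$$

**The kernel converges.** By (16), we may pass to the limit under the $\lambda$-integral. Rewrite the limit of $W_n$ using (10), insert (9), and compare with (1). This gives
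$$
K_n(i,x;j,y)\to\frac{g(j,y)}{g(i,x)}\,K_{\rm Ai}\big(\tau_i,\ \xi_i+\tau_i^2+x;\ \tau_j,\ \xi_j+\tau_j^2+y\big),
$$
where $g(j,y)=e^{2\tau_j^3/3+\tau_j(\xi_j+y)}$. By the definition of $\mathcal A$, the limit kernel has Fredholm determinant $\Phi(\boldsymbol\xi)$ on $\Omega$.

**The determinant converges.** By (16), a conjugate of $K_n$ satisfies
$$
\big|e^{(m-j)y-(m-i)x}K_n(i,x;j,y)\big|\le C'\big(e^{-jy}+\mathbf 1_{i<j}\,e^{-(j-i)y}\big)\le2C'e^{-y}.
$$
By Hadamard's inequality, the $N\times N$ determinant in the series (2) for $K_n$ has modulus at most $(2C')^NN^{N/2}e^{-y_1-\dots-y_N}$. Since $\sum_N(2C'm)^NN^{N/2}/N!<\infty$, dominated convergence proves (15).

**Rounding.** The function $X_n$ is 1-Lipschitz, and $\mu-1=1/\sqrt2$. So by (14),
$$
\frac{X_n(b_j-a_j)-(a_j+b_j-n-\frac12)}{c}=H_n(\tau_j)-\xi_j+O(1/c),
$$
with a deterministic bound on the error. Write $\boldsymbol\xi\pm\varepsilon$ for the shift of every coordinate by $\pm\varepsilon$. For each $\varepsilon>0$ and all large $n$, it follows that
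$$
\Phi_n(\boldsymbol\xi-\varepsilon)\le\mathbb P\big(H_n(\tau_j)\le\xi_j\text{ for all }j\big)\le\Phi_n(\boldsymbol\xi+\varepsilon).
$$
Let $n\to\infty$ using (15), and then let $\varepsilon\to0$. The joint distribution function of $(H_n(\tau_1),\dots,H_n(\tau_m))$ converges to $\Phi$ at every continuity point of $\Phi$. This proves Theorem 1. ∎

## References

[AH] A. Aggarwal and J. Huang, *Strong characterization for the Airy line ensemble*, arXiv:2308.11908.

[BD] T. Berggren and M. Duits, *Correlation functions for determinantal processes defined by infinite block Toeplitz minors*, Adv. Math. 356 (2019), 106766.

[BR] A. Borodin and E. M. Rains, *Eynard–Mehta theorem, Schur process, and their Pfaffian analogs*, J. Stat. Phys. 121 (2005).

[CJY] S. Chhita, K. Johansson and B. Young, *Asymptotic domino statistics in the Aztec diamond*, Ann. Appl. Probab. 25 (2015); arXiv:1212.5414.

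[CK] M. Ciucu and C. Krattenthaler, *Boundary dents, the arctic circle and the arctic ellipse*, with an appendix by M. Larsen, arXiv:2308.06863.

[DL] P. Di Francesco and M. F. Lapa, *Arctic curves in path models from the tangent method*, arXiv:1711.03182.

[DNV] D. Dauvergne, M. Nica and B. Virág, *Uniform convergence to the Airy line ensemble*, arXiv:1907.10160.

[FV] P. L. Ferrari and B. Vető, *Fluctuations of the arctic curve in the tilings of the Aztec diamond on restricted domains*, arXiv:1909.10840.

[GV] I. Gessel and G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[J1] K. Johansson, *Discrete polynuclear growth and determinantal processes*, Comm. Math. Phys. 242 (2003).

[J2] K. Johansson, *The arctic circle boundary and the Airy process*, Ann. Probab. 33 (2005); arXiv:math/0306216.

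[J3] K. Johansson, *Edge fluctuations of limit shapes*, arXiv:1704.06035.

[Lia] Y. Liao, *The Airy line ensemble at the edge of uniform alternating sign matrices*, arXiv:2609.20603.

[Lin] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973).

[LRS] M. Luby, D. Randall and A. Sinclair, *Markov chain algorithms for planar lattice structures*, SIAM J. Comput. 31 (2001).

[O] A. Okounkov, *Generating functions for intersection numbers on moduli spaces of curves*, Int. Math. Res. Not. (2002).

[OR] A. Okounkov and N. Reshetikhin, *Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram*, J. Amer. Math. Soc. 16 (2003).

[PS] M. Prähofer and H. Spohn, *Scale invariance of the PNG droplet and the Airy process*, J. Stat. Phys. 108 (2002).
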